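# Tight Bounds for Fair Multi-agent Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender reveals information about $n$ agents, whose values lie in $[1,V]$, to a receiver who approximately maximizes welfare over a polymatroid. Bai, Munagala, Shen and Zhu gave an $O(\varepsilon^{-1}\log V)$-majorized policy with independent signals. The best known lower bound was $\Omega(\log\log V)$. We show that the optimal factor in their model is
$$\Theta\big(\min\{n,\ 1+\log\min\{n,V\}+\varepsilon^{-1}\log R\}\big),$$
where $R\le V$ is the ratio of the largest to the smallest prior mean.

We also answer their question about correlated signals. For any joint prior and any integral allocation polytope of rank $r$, submodular or not, correlated signals achieve the bicriteria factor $O(\log(rV/\varepsilon))$, and this is tight. For general polymatroids with correlated signals, no bound depending only on $V$ and $\varepsilon$ exists.

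## 1. Model and results

### 1.1 Model

The value vector $v\in[1,V]^n$ has a finitely supported prior with means $m_i=\mathbb E v_i$. Allocations lie in a polytope $P\subseteq\mathbb R^n_{\ge0}$. We write $x(S)=\sum_{i\in S}x_i$.

The main case is a *polymatroid* $P=\{x\ge0: x(S)\le f(S)\ \forall S\}$, where $f$ is monotone and submodular and $f(\emptyset)=0$. *Single selection* is the case $P=\{x\ge0: x([n])\le1\}$.

A *policy* consists of a finite-valued signal $\sigma$, jointly distributed with $v$, and an allocation $x=x(\sigma)\in P$. The posterior means are $\mu=\mathbb E[v\mid\sigma]$. Agent $i$ has utility
$$U_i=\mathbb E[v_ix_i]=\mathbb E[\mu_ix_i].$$
A public lottery over policies is a policy, and utilities mix linearly. In a *product policy*, $\sigma=(\sigma_1,\dots,\sigma_n)$ and the pairs $(v_i,\sigma_i)$ are independent. An *independent policy* is a lottery over product policies.

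Let $0<\varepsilon\le1$ and $\eta=1+\varepsilon$. We distinguish three receivers. A policy is

- *exact* if $x$ always maximizes $\mu\cdot x$ over $P$;
- *bucketed* if $x$ always maximizes $\hat\mu\cdot x$, where $\hat\mu_i=\eta^{j+1}$ when $\mu_i$ lies in the bucket $[\eta^j,\eta^{j+1})$;
- *tolerant* if $x$ always maximizes $\tilde\mu\cdot x$ for some $\tilde\mu$ with $\mu\le\tilde\mu\le\eta\mu$.

For an order $\pi$ of the agents, let $\pi[k]$ be the set of its first $k$ agents. For a set function $g$, define the *greedy vector* $g^\pi$ by $g^\pi_{\pi(k)}=g(\pi[k])-g(\pi[k-1])$. The maximizers of a positive linear function over a polymatroid are exactly the convex combinations of the vectors $f^\pi$ for which $\pi$ sorts the coefficients in nonincreasing order [9, Ch. 44]. So for polymatroids, exact policies are bucketed, and bucketed policies are tolerant.

Let $Q_k(u)$ be the sum of the $k$ smallest coordinates of $u$. A policy with utilities $U$ is *$\alpha$-majorized against* a benchmark class $\mathcal B$ of policies if
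$$\alpha\, Q_k(U)\ge Q_k(U')\quad\text{for all } k \text{ and all utility vectors } U' \text{ of policies in }\mathcal B .$$
Such a policy $\alpha$-approximates every nonnegative, symmetric, monotone, concave objective simultaneously [5].

The model of [1] compares independent bucketed policies with each other. That paper measures utility at a representative value of each bucket, which changes $\alpha$ by at most a factor $\eta^2\le4$.

### 1.2 Previous results

Banerjee, Munagala, Shen and Wang [2] introduced the problem for single selection. They proved a bicriteria upper bound logarithmic in $V$ for an approximate receiver, and a lower bound of $\frac13\log\log V$.

Bai, Munagala, Shen and Zhu [1] proved the upper bound $O(\varepsilon^{-1}\log V)$ for all polymatroids. (Their informal theorem prints $O(\log\frac V\varepsilon)$; their formal theorem and proof give $O(\varepsilon^{-1}\log V)$.) Their algorithm has additive error $O(\delta)$ and runs in time polynomial in $nV/(\varepsilon\delta)$. They ask for an extension to correlated signals.

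To our knowledge these are the best previous bounds. For a single objective, correlated signals are optimized in [3] and compared with product signals in [3, 8].

### 1.3 New results

Let $\alpha^*(n,V,R,\varepsilon)$ be the best factor that independent bucketed policies can guarantee against all independent bucketed policies. The worst case is taken over polymatroid instances with at most $n$ agents, independent values in $[1,V]$, and $\max_i m_i/\min_i m_i\le R$. All implied constants in this paper are absolute.

**Theorem 1 (the optimal factor in the model of [1]).** For all $n\ge1$, $1\le R\le V$ and $0<\varepsilon\le1$,
$$\alpha^*(n,V,R,\varepsilon)=\Theta\Big(\min\Big\{n,\ 1+\log\min\{n,V\}+\frac{\log R}{\varepsilon}\Big\}\Big).$$
The lower bound holds already for single selection.

The factor $1/\varepsilon$ thus multiplies only $\log R$. For bounded $R$, the guarantee is $O(\log n+1/\varepsilon)$ however large $V$ is. Taking $R=V$ and $n$ large raises the lower bound from $\Omega(\log\log V)$ to $\Omega(\varepsilon^{-1}\log V)$. Proposition 8 gives an algorithm whose running time is polynomial in $\log V$ rather than $V$.

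**Theorem 2 (exact receivers).**

(a) Consider a polymatroid and independent values with equal means. Some independent exact policy is $O(1+\log\min\{n,V\})$-majorized against *all* policies, with arbitrary signals and arbitrary feasible allocations. This is tight.

(b) For every $V>1$ and $n\ge2$, there is a single-selection instance with independent values in which every exact policy, even a correlated one, has factor at least $(n-1)/48$ against independent exact policies.

So the bounded-rationality assumption of [1] can be removed when the means are equal, and cannot be removed in general.

**Theorem 3 (correlated signals).** Let the prior be arbitrary. Let $P$ be any polytope whose vertices are nonnegative integer vectors with coordinate sum at most $r$, where $r\ge1$. Then some tolerant policy is
$$8\lceil\log_2(8rV^2/\varepsilon)\rceil\text{-majorized}$$
against all exact policies. For single selection, $V$ may be replaced by $\min\{n,V\}$.

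These bounds are tight. The optimal worst-case factor is

- $\Theta(\log(rV/\varepsilon))$ over integer polymatroids of rank at most $r$, for $V\ge9$;
- $\Theta\big(\min\{n,\,1+\log(\min\{n,V\}/\varepsilon)\}\big)$ for single selection with at most $n$ agents, for $V\ge2$.

Every matroid, for example, admits the factor $O(\log(nV/\varepsilon))$. The dependence on $1/\varepsilon$ is exponentially better than in [1]. The next theorem shows that this gain requires correlation, and that the dependence on $r$ cannot be dropped even for independent values.

**Theorem 4 (limits).**

(a) For $V\ge e^{12}$, there is a single-selection instance in which every independent tolerant policy has factor $\Omega(\min\{\varepsilon^{-1}\log V,\ e^{1/(12\varepsilon)}\})$ against independent exact policies.

(b) For infinitely many $n$, there is a polymatroid instance with independent values in $[1,101]$ in which every tolerant policy has factor $\Omega(n^{1/461})$ against exact policies, even for $\varepsilon=1$.

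## 2. Two lemmas on majorization

For a benchmark class $\mathcal B$, define
$$c_k=\sup_{\mathcal B}Q_k(U),\qquad F(S)=\sup_{\mathcal B}U(S).$$
The sequence $0=c_0,c_1,\dots,c_n$ is convex, since it is a supremum of convex sequences. Also, $F(S)\ge c_{|S|}$.

The factor $2n$ is always attainable: mix uniformly $n$ benchmark policies, the $k$th of which has $Q_k\ge c_k/2$.

Our upper bounds use the following lemma, which lets us treat one order of the agents at a time.

**Lemma 5.** Suppose that for every order $\pi$ there is a policy whose utility vector $u^\pi$ satisfies $\alpha\,u^\pi(\pi[k])\ge F(\pi[k])$ for all $k$. Then some lottery over these policies is $\alpha$-majorized against $\mathcal B$.

*Proof.* Define $d^\pi$ by $d^\pi_{\pi(k)}=c_k-c_{k-1}$. By convexity of $c$, we have $Q_k(d^\pi)=c_k$.

Given $w\in\mathbb R^n_{\ge0}$, let $\pi$ sort $w$ in nonincreasing order, and put $w_{\pi(n+1)}=0$. Summation by parts gives
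$$w\cdot(\alpha u^\pi-d^\pi)=\sum_k\big(w_{\pi(k)}-w_{\pi(k+1)}\big)\big(\alpha u^\pi(\pi[k])-c_k\big)\ge0 .$$
By the minimax theorem, there is a distribution $\lambda$ on orders with $\alpha\sum_\pi\lambda_\pi u^\pi\ge\sum_\pi\lambda_\pi d^\pi$ coordinatewise. Since $Q_k$ is monotone, homogeneous and concave, $\alpha Q_k(\sum_\pi\lambda_\pi u^\pi)\ge c_k$. ∎

Our lower bounds use the next lemma. It formalizes the idea of separating prefix sums geometrically, which also appears in [1, App. B].

**Lemma 6.** Let $\mathcal B$ be closed under lotteries. Partition the agents into groups $G_1,\dots,G_k$ of size $N$ and a possibly empty set $G_0$. Let $s_1,\dots,s_k>0$ satisfy $s_{j+1}\ge2s_j$. Suppose that

- for each $j\ge1$, some policy $\Pi_j\in\mathcal B$ gives every agent of $G_j$ utility at least $s_j$;
- some policy $\Pi_0\in\mathcal B$ gives every agent of $G_0$ utility at least $s_k$.

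If $U$ is $\alpha$-majorized against $\mathcal B$ and $\sum_{j=1}^kU(G_j)/(Ns_j)\le C$, then $\alpha\ge k/(6C)$.

*Proof.* Fix $j$. Play $\Pi_l$ with probability $s_j/(3s_l)$ for each $l\ge j$. Play $\Pi_0$ with the remaining probability, which is at least $1/3$. Every agent outside $G_1\cup\dots\cup G_{j-1}$ then gets at least $s_j/3$. Hence
$$Ns_j/3\le c_{jN}\le\alpha Q_{jN}(U)\le\alpha\sum_{l=1}^jU(G_l).$$
Divide by $Ns_j$ and sum over $j$. Since $\sum_{j\ge l}1/s_j\le2/s_l$, we obtain $k/3\le2\alpha C$. ∎

## 3. The upper bound for independent signals

We use the "maximal mappings" of [2] and the marginal rank functions of [1]. The improvement comes from three observations.

- All posteriors below the smallest prior mean can be handled by one signal.
- Above the largest prior mean, one signal per factor of two suffices.
- Above $4n$ times the largest prior mean, full revelation suffices.

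**Lemma 7 (pooling).**

(a) If $a\ge m_i$, there is a number $p_i$ such that every signal has $\Pr[\mu_i\ge a]\le p_i$. Some signal about $v_i$ has $\mu_i=a$ with probability $p_i$, and $\mu_i<a$ otherwise.

(b) If $a<b\le m_i$, there is a number $q_i$ such that every signal has $\Pr[\mu_i<b]\le q_i$. Some signal about $v_i$ has $\mu_i\in[a,b)$ with probability at least $(1-\frac1{2n})q_i$, and $\mu_i\ge b$ otherwise.

*Proof.* For $p\in(0,1]$, let $\mathrm{top}(p)$ and $\mathrm{bot}(p)$ be the means of the top and bottom $p$ probability mass of $v_i$, splitting atoms as needed. Both functions are continuous and equal $m_i$ at $p=1$. The first is nonincreasing and the second is nondecreasing. The conditional mean of $v_i$ on any event of probability $p$ lies between them. Take $\sup\emptyset=0$.

(a) Put $p_i=\sup\{p:\mathrm{top}(p)\ge a\}$. This bounds $\Pr[\mu_i\ge a]$. If $p_i>0$, continuity gives $\mathrm{top}(p_i)=a$. Announce whether $v_i$ is in its top $p_i$ mass. If $p_i<1$, the other posterior is at most $m_i$, and $m_i<a$.

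(b) Put $q(t)=\sup\{p:\mathrm{bot}(p)<t\}$ and $q_i=q(b)$. This bounds $\Pr[\mu_i<b]$. If $q_i=0$, reveal nothing. Otherwise $\mathrm{bot}(q_i)=b$, and the number $q'=\max\{q(a),(1-\frac1{2n})q_i\}$ satisfies $q'<q_i$ and $\mathrm{bot}(q')\in[a,b)$. Announce whether $v_i$ is in its bottom $q'$ mass. The other posterior is at least $m_i\ge b$. ∎

### 3.1 Layers

Let $\mathcal B$ be the class of independent bucketed policies. Write $m_-=\min_im_i$ and $m_+=\max_im_i$.

A *layer* $\ell$ consists of a product signal, an interval $I_\ell$, a weight $\beta_\ell$, and a monotone submodular function $g_\ell$ with $g_\ell(\emptyset)=0$. It must have two properties.

- **(L1)** Every policy in $\mathcal B$ satisfies $\mathbb E\sum_{i\in S}\mu_ix_i\mathbf 1[\mu_i\in I_\ell]\le\beta_\ell\, g_\ell(S)$ for all $S$.
- **(L2)** For every order $\pi$, the layer's signal admits a bucketed allocation rule with utility vector at least $g_\ell^\pi$.

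By linearity, it suffices to check (L1) for product policies. We use the following standard coupling fact. If two random sets each include elements independently, and the first has larger inclusion probabilities, then it gives every increasing function at least as large an expectation.

**Bucket layers.** Take one layer for each bucket $[a,b)$, $b=\eta a$, that meets $[m_-,m_+]$. Its interval is $I_\ell=[a,b)$, except that the lowest such bucket has $I_\ell=[1,b)$.

Call agent $i$ *low*, *middle* or *high* according as $m_i<a$, $m_i\in[a,b)$ or $m_i\ge b$. The lowest bucket has no low agents. Use Lemma 7(a) for low agents, no information for middle agents, and Lemma 7(b) for high agents.

Let $H$ be the set of high agents, and let $A$ be the random set of agents whose posterior lies in $[a,b)$. Define
$$\psi_S(A)=f\big((H\setminus A)\cup(S\cap A)\big)-f(H\setminus A),\qquad g_\ell(S)=a\,\mathbb E\,\psi_S(A),\qquad\beta_\ell=4 .$$
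The function $\psi_S(A)$ is monotone and submodular in $S$. It is also increasing in $A$, because $f(X\cup Y)-f(X)$ decreases in $X$ and increases in $Y$.

For (L2), the agents above the bucket are exactly $H\setminus A$. The receiver serves them first and may then serve $A$ in the order $\pi$. Agent $\pi(k)$ gets utility at least $a\,(\psi_{\pi[k]}(A)-\psi_{\pi[k-1]}(A))$.

For (L1), take a bucketed product policy with posteriors $\mu$. Let $A'$ consist of the high agents with $\mu_i<b$, all middle agents, and the low agents with $\mu_i\ge a$. Put
$$X=\{i:\mu_i\ge b\}\supseteq H\setminus A',\qquad Y=\{i\in S:\mu_i\in I_\ell\}\subseteq S\cap A' .$$
The receiver serves $X$ first, so $x(X)=f(X)$. Since $X$ and $Y$ are disjoint,
$$x(Y)\le f(X\cup Y)-f(X)\le\psi_S(A').$$

Form $A''$ by deleting each element of $A'$ independently with probability $1/(2n)$. Given $A'$, we have $A''=A'$ with probability at least $1/2$. By Lemma 7, the inclusion probabilities of $A''$ are at most those of $A$. Thus
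$$\mathbb E\psi_S(A')\le2\,\mathbb E\psi_S(A'')\le2\,\mathbb E\psi_S(A).$$
Posteriors in $I_\ell$ are below $b\le2a$, so (L1) follows.

**Dyadic layers.** Let $D=\lceil\log_2\min\{4n,2V\}\rceil$. For each $a=2^jm_+$ with $0\le j<D$, apply Lemma 7(a) to every agent, and let $A$ be the set of agents with posterior $a$. Define
$$I_\ell=[a,2a),\qquad g_\ell(S)=a\,\mathbb Ef(S\cap A),\qquad\beta_\ell=2 .$$

The agents of $A$ tie for the largest posterior. Even an exact receiver may serve them first, in the order $\pi$. This gives (L2).

In any product policy, the set $A'=\{i:\mu_i\ge a\}$ has inclusion probabilities at most those of $A$. Hence the left side of (L1) is at most $2a\,\mathbb Ef(S\cap A')\le2g_\ell(S)$.

**The tail layer.** Let $t=2nm_+$ and reveal all values. Define
$$I_\ell=[2t,\infty),\qquad g_\ell(S)=\tfrac12\sum_{i\in S}f(\{i\})\,\mathbb E\big[v_i\mathbf 1[v_i\ge t]\big],\qquad\beta_\ell=4 .$$

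By Markov's inequality and a union bound, all agents other than $i$ have value below $t$ with probability at least $1/2$. This event is independent of $v_i$. If it occurs and $v_i\ge t$, an exact receiver gives agent $i$ the amount $f(\{i\})$. This proves (L2).

Property (L1) follows from $x_i\le f(\{i\})$ and Jensen's inequality:
$$\mathbb E\big[\mu_i\mathbf 1[\mu_i\ge2t]\big]\le2\,\mathbb E(\mu_i-t)_+\le2\,\mathbb E(v_i-t)_+\le2\,\mathbb E\big[v_i\mathbf 1[v_i\ge t]\big].$$

### 3.2 The upper bounds in Theorems 1 and 2(a)

The intervals $I_\ell$ cover $[1,V]$. By (L1), the function $g=\sum_\ell\beta_\ell g_\ell$ satisfies $g\ge F$. Put
$$\alpha=\sum_\ell\beta_\ell\le4\lceil\log_\eta R\rceil+2D+8.\tag{1}$$

Given $\pi$, play layer $\ell$ with probability $\beta_\ell/\alpha$, and allocate as in (L2). The resulting policy $\Pi_\pi$ has utility vector at least $g^\pi/\alpha$. Since $g^\pi(\pi[k])=g(\pi[k])\ge F(\pi[k])$, Lemma 5 gives an $\alpha$-majorized independent bucketed policy. Together with $\ln\eta\ge\varepsilon/2$ and the general bound $2n$, this proves the upper bound in Theorem 1.

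Now suppose all means equal $m$. Discard the bucket layers, and enlarge the interval of the first dyadic layer to $[1,2m)$. In that layer $A=[n]$, so (L1) still holds.

The remaining layers use an exact receiver, and their proofs of (L1) use nothing about the allocation except $x\in P$. Any policy has the same utilities as the product policy that reveals $v$ and allocates $\mathbb E[x\mid v]$. So $g\ge F$ holds with $\mathcal B$ equal to the class of all policies. Lemma 5 gives the upper bound in Theorem 2(a), with $\alpha=2D+4$. ∎

### 3.3 Computation

**Proposition 8.** Suppose the marginal priors are given explicitly, the data are rational, and $f$ has a value oracle. Let $\alpha$ be as in (1). In time polynomial in the input length, $1/\varepsilon$ and $1/\delta$, one can compute an independent bucketed policy that, with probability at least $1-\delta$, satisfies
$$Q_k(U)\ge c_k/\alpha-\delta\, m_+f([n])\quad\text{for all }k.$$
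If $\mathbb Ef(A)$ can be computed in polynomial time for sets $A$ with independent elements, as for uniform and partition matroids, there is no additive error.

*Proof.* We use the following known result. Given a value oracle for a rational monotone submodular $h$ with $h(\emptyset)=0$, one can compute in polynomial time a convex combination $z=\sum_\pi\lambda_\pi h^\pi$ such that $z(S)=h(S)$ for every lower level set $S=\{i:z_i\le\tau\}$. This is Fujishige's lexicographically optimal base [4], computed and decomposed by the algorithms of [6].

The signals in Lemma 7 are found by solving piecewise linear equations. The tail function is explicit. Every other $g_\ell$ is the expectation of a monotone submodular function with values in $[0,4nm_+f([n])]$.

Put $\xi=\delta m_+f([n])/(3n)$, and replace these expectations by sample averages. By Hoeffding's inequality and a union bound over sets and layers, polynomially many samples give, with probability at least $1-\delta$, a monotone submodular $h$ with $|h-g/\alpha|\le\xi$ everywhere.

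Compute $z$ and $\lambda$ for $h$. If $k$ is the size of a lower level set $S$, then $Q_k(z)=h(S)\ge c_k/\alpha-\xi$. Between consecutive such sizes, $Q_k(z)$ is linear in $k$ and $c_k$ is convex. So the inequality holds for all $k$.

Play $\Pi_\pi$ with probability $\lambda_\pi$. Then $U_i\ge z_i-2\xi$ for every $i$, so $Q_k(U)\ge c_k/\alpha-3n\xi$. When exact expectations are available, take $h=g/\alpha$. ∎

## 4. The upper bound for correlated signals

By Lemma 5, it suffices to serve all prefixes of one order. Prefixes with much smaller optimal utility need very little probability mass. We give them that mass first, and show that removing it barely changes the posteriors used for larger prefixes. Grouping by powers of two follows [5], and choosing a random residue class is the shifting technique of [7].

Let $\mathcal B$ be the class of all exact policies. Let $w=\max_iv_i$, a function of the state $v$. Put $\rho=V$ in general, and $\rho=\min\{n,V\}$ for single selection.

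**Pieces.** A *piece* is a pair $(y,x)$, where $y$ is a nonnegative function of $v$ with $\mathbb Ey>0$ and $x$ is a vertex of $P$. It represents a signal sent with probability $y(v)$, with posterior $\mathbb E[vy]/\mathbb E[y]$ and allocation $x$. The piece is *exact* or *tolerant* if $x$ meets the corresponding condition at this posterior. Its value to a set $S$ is
$$\mathrm{val}_S(y,x)=\sum_{i\in S}x_i\,\mathbb E[v_iy].$$

Every exact policy can be written as a finite family of exact pieces, by splitting each allocation into optimal vertices. Conversely, a finite family of tolerant pieces with $\sum y\le1$ pointwise extends to a tolerant policy: with the remaining probability, reveal $v$ and allocate optimally.

For an exact piece, we have
$$\mathbb E[wy]\le\rho\,\mathbb E[v_iy]\tag{2}$$
for every $i$ when $\rho=V$. For single selection, (2) holds for the selected agent $i$, because $\mathbb E[wy]\le\sum_j\mathbb E[v_jy]\le n\,\mathbb E[v_iy]$. By integrality, an exact piece with $x(S)>0$ therefore satisfies
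$$\mathbb E[wy]/\rho\le\mathrm{val}_S(y,x)\le r\,\mathbb E[wy].\tag{3}$$

**Lemma 9 (trimming).** Let $\theta=\varepsilon/(\eta\rho)$, and let $(y,x)$ be an exact piece with $x\ne0$. Suppose $0\le y'\le y$ and $\mathbb E[w(y-y')]\le\theta\,\mathbb E[wy]$. Then $(y',x)$ is a tolerant piece, and $\mathrm{val}_S(y',x)\ge\mathrm{val}_S(y,x)/\eta$ for all $S$.

*Proof.* For each $i$ satisfying (2),
$$\mathbb E[v_iy']\ge(1-\theta\rho)\,\mathbb E[v_iy]=\mathbb E[v_iy]/\eta .$$
This gives $\mathbb Ey'>0$ and the bound on values.

If $\rho=V$, the vector $\tilde\mu=\mathbb E[vy]/\mathbb E[y']$ witnesses tolerance. For single selection, the selected agent $i$ satisfies $\eta\,\mathbb E[v_iy']\ge\mathbb E[v_iy]\ge\mathbb E[v_jy']$ for all $j$. Multiplying its posterior by $\eta$ gives a witness. ∎

**Proof of the upper bounds in Theorem 3.** Let $L=\lceil\log_2(8r\rho^2/\varepsilon)\rceil$, so that $2^L\ge4r\rho/\theta$. Fix an order $\pi$.

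*Step 1: one family for each scale.* Let $J$ be the finite set of integers $j$ such that $F(S)\in(2^j,2^{j+1}]$ for some prefix $S$ of $\pi$. For $j\in J$, let $S_j$ be the smallest such prefix.

Take an exact policy giving $S_j$ total utility at least $2^j$. Delete its pieces with $x(S_j)=0$, and scale the others down so that their total value to $S_j$ is exactly $2^j$. Call this family $\mathcal F_j$, and let $Y_j=\sum_{(y,x)\in\mathcal F_j}y$. Then $Y_j\le1$, and (3) gives $\mathbb E[wY_j]\le\rho2^j$.

*Step 2: make room for smaller scales.* Put
$$B_j=\sum_{j'\in J,\ j'<j,\ j'\equiv j\ (\mathrm{mod}\ L)}Y_{j'} .$$
Summing a geometric series gives $\mathbb E[wB_j]\le\rho2^{j-L+1}$.

Replace each $y$ in $\mathcal F_j$ by $y'=y\,(1-B_j)_+$. Within one residue class modulo $L$, all the functions $y'$ sum to at most $1$ pointwise. Indeed, by induction the families before $j$ contribute at most $\min\{1,B_j\}$, and family $j$ contributes at most $(1-B_j)_+$.

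*Step 3: discard damaged pieces.* Since $y-y'\le yB_j$ and $Y_j\le1$,
$$\sum_{\mathcal F_j}\mathbb E[w(y-y')]\le\mathbb E[wB_j]\le\rho2^{j-L+1}.$$
Discard the pieces with $\mathbb E[w(y-y')]>\theta\,\mathbb E[wy]$. By (3), their total original value to $S_j$ is at most
$$r\rho2^{j-L+1}/\theta\le2^{j-1}.$$
By Lemma 9, the remaining trimmed pieces are tolerant, and they give $S_j$ value at least $2^{j-1}/\eta\ge2^{j-2}$.

*Step 4: combine.* Choose a residue class uniformly at random, and extend its remaining pieces to a tolerant policy. A prefix $S$ with $F(S)\in(2^j,2^{j+1}]$ contains $S_j$, so its expected utility is at least $2^{j-2}/L\ge F(S)/(8L)$. Prefixes with $F(S)=0$ need nothing. Lemma 5 now gives an $8L$-majorized tolerant policy. ∎

**Remark.** With $\rho=V$, the same proof works against all *tolerant* policies, provided our receiver allows the factor $\eta^2$ in place of $\eta$. In Lemma 9, multiply the original witness by $\mathbb E[y]/\mathbb E[y']$. This benchmark contains that of [1].

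## 5. Lower bounds

All our instances are *coverage* polymatroids. Each item $e$ has a quantity $a_e$ and a set $N_e$ of claimants, and
$$f(S)=\sum_ea_e\mathbf 1[S\cap N_e\ne\emptyset].$$
Single selection has one unit item claimed by everyone. A greedy vector gives each item to its first claimant. This has the following consequence.

> **(C)** If agent $i$ claims only item $e$, then in a tolerant policy $x_i\le a_e$, and $x_i>0$ implies $\mu_j\le\eta\mu_i$ for all $j\in N_e$.

From Section 5.2 on, we apply Lemma 6 with $N=1$ and call the agent in $G_j$ *target $j$*. The policy $\Pi_j$ breaks ties in favor of target $j$.

### 5.1 The term $\log\min\{n,V\}$

**Proposition 10.** For each $k\ge1$, there is a single-selection instance with $k2^k$ agents and independent values in $[1,2^k+1]$, all of mean $2$, in which every policy has factor at least $k/24$ against independent exact policies.

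*Proof.* Take $k$ groups of $N=2^k$ agents. An agent of $G_j$ has value $1+2^j$ with probability $2^{-j}$, and value $1$ otherwise. (We recall the use of two-point priors with a common mean from the lower bound in [2].)

Let $\Pi_j$ reveal only the values in $G_j$ and break ties uniformly. Some agent of $G_j$ has its high value with probability at least $1-1/e>1/2$. So each agent of $G_j$ gets at least $s_j=2^{j-1}/N$.

Every policy satisfies $U(G_j)\le2^{j+1}\mathbb E\,x(G_j)$. Hence $\sum_jU(G_j)/(Ns_j)\le4$, and Lemma 6 applies. ∎

### 5.2 The term $\varepsilon^{-1}\log R$

A *blocker* $b$ is an agent with values in $\{1,h_b\}$ and mean $m_b\in(1,h_b)$. For $t\ge1$, define
$$q_b(t)=\begin{cases}\dfrac{h_b-m_b}{h_b-t}&t\le m_b,\\[2mm] 1&t\ge m_b.\end{cases}$$
This function is continuous and nondecreasing. It is the largest possible value of $\Pr[\mu_b\le t]$. For $t<m_b$, the upper bound is Markov's inequality for $h_b-\mu_b$, and it is attained by the signal with posteriors $t$ and $h_b$. For $t\ge m_b$, it is attained by revealing nothing.

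Given a signal, put $y_b(t)=\Pr[\mu_b\le t]/q_b(t)\in[0,1]$. For $t<t'\le m_b$, we have
$$h_b-\mu_b\ge(t'-t)\mathbf 1[\mu_b\le t]+(h_b-t')\mathbf 1[\mu_b\le t'].$$
Taking expectations and dividing by $h_b-m_b$ gives
$$\frac{t'-t}{h_b-t}\,y_b(t)+y_b(t')\le1.\tag{4}$$
So one signal cannot be optimal for both thresholds.

For a family of independent blockers, let $Z(t)=\prod_bq_b(t)$. Under a product signal, the probability that all blockers have posterior at most $t$ is
$$W(t)=Z(t)\prod_by_b(t).$$

**Lemma 11.** Let $\kappa>1$ and $\eta\kappa\le t_1<\dots<t_k\le\kappa^2$. Take independent blockers with $h_b\ge t_1$. For a bucketed receiver, let $\tau_j$ be the upper endpoint of the bucket containing $t_j$. For a tolerant receiver, let $\tau_j=\eta t_j$.

Suppose that $Z(t_{j+1})\ge2Z(t_j)$ for all $j<k$, and that every product signal satisfies
$$\sum_{j=1}^kW(\tau_j)/Z(t_j)\le C .$$
Then adding $k+1$ agents with values in $[1,t_k]$ gives a single-selection instance in which every independent policy for that receiver has factor at least $k/(12C)$ against independent exact policies.

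*Proof.* Add a *reserve* agent of deterministic value $t_1$. For a small $\gamma\in(0,t_1-1)$, add independent targets $1,\dots,k$. Target $j$ has value $t_j$ with probability $\gamma/(t_j-1)$, and value $1$ otherwise. Each target has mean $1+\gamma<t_1$.

Let $\Pi_j$ reveal target $j$, hide the other targets, and maximize $\Pr[\mu_b\le t_j]$ for each blocker. Target $j$ gets at least
$$\gamma\frac{t_j}{t_j-1}Z(t_j)\ \ge\ s_j:=\gamma\frac{\kappa^2}{\kappa^2-1}Z(t_j).$$

Let $\Pi_0$ reveal only the blockers and break ties uniformly. It gives the reserve and each blocker a positive utility that does not depend on $\gamma$. Choose $\gamma$ small enough that these utilities are at least $s_k$.

Now take a product policy for the given receiver. Target $j$ can be selected only if all blockers have posterior at most $\tau_j$. By (C) applied to the reserve, it also needs $\mu_j\ge t_1/\eta\ge\kappa$, which implies $\mu_j\le\frac\kappa{\kappa-1}(\mu_j-1)$. Since $\mu_j\ge1$ and $\mathbb E[\mu_j-1]=\gamma$, independence gives
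$$U_j\le\gamma\frac{\kappa}{\kappa-1}W(\tau_j)\le2s_j\frac{W(\tau_j)}{Z(t_j)}.$$
Thus $\sum_jU_j/s_j\le2C$. This inequality is preserved by lotteries, and Lemma 6 applies. ∎

**Proposition 12.** For each $k\ge1$, there is a single-selection instance with $2k+1$ agents and independent values in $[1,\eta^{2k+4}]$ in which every independent bucketed policy has factor at least $k/48$ against independent exact policies.

*Proof.* Let $\kappa=\eta^{k+2}$ and $\tau_j=\kappa\eta^{j+1}$ for $1\le j\le k$. For $1\le l\le k$, let blocker $l$ have mean $\tau_l$ and high value $\tau_l+\zeta$. Choose $\zeta>0$ so small that $\tau_k+\zeta\le\kappa^2$ and $q_l(\tau_j)\le1/(4k)$ whenever $j<l$.

Since $q_{j+1}(\tau_{j+1})=1$, we have $Z(\tau_{j+1})\ge4Z(\tau_j)$. By continuity, choose $t_j\in[\tau_j/\eta,\tau_j)$ with $Z(t_j)\ge Z(\tau_j)/2$. Then $Z(t_{j+1})\ge2Z(t_j)$.

Fix a product signal. Let $z_1=0$, and let $z_l=\max_{j<l}y_l(\tau_j)$ for $l\ge2$. Apply (4) to blocker $l$, with $t'=\tau_l$ and $t=\tau_j$ for the maximizing $j$. The coefficient in (4) is $1-q_l(\tau_j)$, so
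$$y_l(\tau_l)\le1-z_l+\tfrac1{4k}.$$
This also holds for $l=1$. Therefore
$$\sum_j\frac{W(\tau_j)}{Z(\tau_j)}\le\sum_j\Big(1-z_j+\frac1{4k}\Big)\prod_{l>j}z_l\le1+\frac14,$$
because $\sum_j(1-z_j)\prod_{l>j}z_l$ telescopes to $1$. Lemma 11 applies with $C=4$. ∎

**Proof of the lower bounds in Theorems 1 and 2(a).** The optimal factor is always at least $1$, so we may ignore any choice below that gives $k<1$.

Proposition 10 with $k=\lfloor\frac12\log_2\min\{n,V\}\rfloor$ gives $\Omega(\log\min\{n,V\})$ with equal means. This proves tightness in Theorem 2(a).

Next apply Proposition 12 with
$$k=\min\big\{\lfloor(n-1)/2\rfloor,\ \lfloor\tfrac12\log_\eta R\rfloor-2\big\}.$$
All values, and hence all means, lie in $[1,R]$. Since $\ln\eta\le\varepsilon$, this gives $\Omega(\min\{n,\varepsilon^{-1}\log R\})$. The maximum of these bounds has the order stated in Theorem 1. ∎

**Proof of Theorem 4(a).** Let $k=\lfloor(\ln V)/(6\varepsilon)\rfloor$. Then $k\ge1/\varepsilon$, so $\kappa:=\eta^k\ge2$.

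For $1\le l\le2k+1$, put $t_l=\kappa\eta^l$, and take two blockers with mean $t_l$ and high value $2t_l$. All values are at most $2\eta^{3k+1}\le4\sqrt V\le V$. The thresholds for Lemma 11 are $t_1,\dots,t_k$, so $\tau_j=t_{j+1}$.

We have $Z(t_j)=\prod_{i=1}^{2k+1-j}(2-\eta^{-i})^{-2}$. Hence, for $j\le k$,
$$Z(t_{j+1})/Z(t_j)=\big(2-\eta^{-(2k+1-j)}\big)^2\in[2,4].\tag{5}$$

Fix a product signal, and let $\phi_j=W(t_j)/Z(t_j)\le1$ for $j\le k+1$. Take $j<j'\le k+1$ and put $d=j'-j$. For a blocker $b$ of index $l\ge j'$, the coefficient $\delta=(t_{j'}-t_j)/(2t_l-t_j)$ in (4) satisfies
$$\tfrac12\eta^{j'-l}(1-\eta^{-d})\le\delta\le\tfrac12 .$$
Since $y(1-\delta y)$ is increasing on $[0,1]$, inequality (4) gives $y_b(t_j)y_b(t_{j'})\le1-\delta\le e^{-\delta}$. Multiplying over blockers,
$$\phi_j\phi_{j'}\le\exp\Big(-(1-\eta^{-d})\sum_{i=0}^k\eta^{-i}\Big)\le\exp\Big(-\frac12\sum_{i=0}^{d-1}\eta^{-i}\Big)\le e^{-\min\{d,1/\varepsilon\}/6}.$$
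The second inequality uses $\eta^{-k-1}\le1/2$. The third uses $\eta^{-i}\ge1/e$ for $i\le1/\varepsilon$.

Let $j^*$ maximize $\phi_j$. Then $\phi_j\le\sqrt{\phi_j\phi_{j^*}}\le e^{-\min\{|j-j^*|,1/\varepsilon\}/12}$, and so
$$\sum_j\phi_j\le25+ke^{-1/(12\varepsilon)}.$$
By (5), Lemma 11 applies with $C=4(25+ke^{-1/(12\varepsilon)})$. It gives the factor $\Omega(\min\{k,e^{1/(12\varepsilon)}\})$. ∎

### 5.3 Exact and nearly exact receivers

**Proposition 13.** Let $1<V\le2$, $k\ge1$ and $\varepsilon\le(V-1)2^{-k-2}$. There is a single-selection instance with $k+1$ agents and independent values in $[1,V]$ in which every tolerant policy has factor at least $k/48$ against independent exact policies.

*Proof.* Put $\Delta=V-1$ and $t_j=V-\Delta2^{-j}$. Target $j$ has value $1$ or $t_j$ with equal probability, so its mean is at most $t_1$. A single blocker $b$ has value $1$ with probability $2^{-k}$, and value $V$ otherwise. Its mean is $t_k$.

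Let $\Pi_j$ reveal target $j$, hide the other targets, and give the blocker posterior $t_j$ with probability $q_b(t_j)=2^{j-k}$. Target $j$ gets at least $s_j=2^{j-k-1}$. Revealing nothing and selecting the blocker is exact, and gives the blocker at least $1\ge s_k$.

In any tolerant policy, (C) shows that $x_j>0$ implies
$$\mu_b\le t_j+2\varepsilon\le V-\Delta2^{-j-1}.$$
Since $\sum_jx_j\le1$, it follows that
$$\Delta2^{-k}=\mathbb E[V-\mu_b]\ge\sum_j\Delta2^{-j-1}\,\mathbb Ex_j .$$
Using $U_j\le2\,\mathbb Ex_j$, we get $\sum_jU_j/s_j\le8$. Apply Lemma 6. ∎

Exact policies are tolerant for every $\varepsilon$. Taking $k=n-1$, and replacing $V$ by $\min\{V,2\}$, proves **Theorem 2(b)**.

### 5.4 Dependence on the rank

**Proposition 14.** For each $k\ge1$, there is an integer polymatroid instance with rank at most $8^k$ and correlated values in $[1,9]$ in which every tolerant policy has factor at least $k/48$ against exact policies.

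*Proof.* Let $z_1,\dots,z_k$ be independent Bernoulli$(1/8)$ variables. For each $j$ there are three agents: target $j$ with value $2$, agent $a_j$ with value $9-8z_j$, and agent $b_j$ with value $1+8z_j$.

Item $j$ has quantity $2^j$. Its claimants are target $j$, agent $a_j$, and all $b_l$ with $l\ne j$. Each non-target also has a private item of quantity $2^k$. The rank is at most $(2k+2)2^k\le8^k$.

Let $\Pi_j$ reveal only $z_j$. When $z_j=1$, every claimant of item $j$ has posterior at most $2$. So target $j$ gets at least $s_j=2^{j-2}$. The private items always give the non-targets at least $s_k$.

Suppose a tolerant policy serves two targets $j\ne l$ on the same signal. By (C), $\mu_{a_j}\le4$ and $\mu_{b_j}\le4$. This contradicts $\mu_{a_j}+\mu_{b_j}=10$. Hence
$$\sum_jU_j/s_j\le8\sum_j\Pr[x_j>0]\le8,$$
and Lemma 6 applies. ∎

**Proof of tightness in Theorem 3.** Proposition 10 gives $\Omega(\log\min\{n,V\})$. Proposition 13 with $V=2$ gives $\Omega(\min\{n,\log(1/\varepsilon)\})$. Together with the upper bound $2n$ and Section 4, these settle single selection.

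When $n$ is unrestricted, the same propositions give $\Omega(\log V)$ and $\Omega(\log(1/\varepsilon))$, and Proposition 14 gives $\Omega(\log r)$. Their maximum is $\Omega(\log(rV/\varepsilon))$. ∎

**Proof of Theorem 4(b).** Let $d$ be a positive multiple of $100$. Take $d$ disjoint blocks of $100$ blockers, with independent values uniform on $\{1,101\}$. Enumerate the $k=100^d$ sets containing exactly one blocker from each block as $T_1,\dots,T_k$.

Target $j$ has value $2$. Item $j$ has quantity $2^j$ and is claimed by target $j$ and the blockers in $T_j$. Each blocker also has a private item of quantity $2^{k+1}$. There are $n=100^d+100d$ agents.

Let $\Pi_j$ announce whether exactly $d/100$ blockers of $T_j$ have value $101$. This event has probability
$$p=\binom d{d/100}2^{-d}\ge100^{d/100}\,2^{-d}.$$
On this event each blocker of $T_j$ has posterior exactly $2$. So target $j$ gets at least $s_j=2^{j+1}p$. The private items always give the blockers at least $s_k$.

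Now take any tolerant policy. Let $\Lambda$ be the number of blockers with posterior at most $4$, and let $M$ be the number of blockers with value $1$. A blocker with posterior at most $4$ has value $1$ with conditional probability at least $0.97$. Hence $\Lambda\le\mathbb E[M\mid\sigma]/0.97$.

By (C) and the AM–GM inequality over the blocks, at most $(\Lambda/d)^d=k\,(\Lambda/(100d))^d$ targets are served. Jensen's inequality gives
$$\sum_j\frac{U_j}{s_j}\le\frac kp\,0.97^{-d}\ \mathbb E\Big[\Big(\frac M{100d}\Big)^d\Big].$$

Write $M=50d+\Xi/2$, where $\Xi$ is a sum of $100d$ independent uniform signs. Using $1+u\le e^u$ and $\cosh u\le e^{u^2/2}$,
$$\mathbb E\Big[\Big(\frac M{100d}\Big)^d\Big]\le2^{-d}\,\mathbb Ee^{\Xi/100}\le2^{-d}e^{d/200}.$$
Since $-\ln0.97+\frac1{200}-\frac{\ln100}{100}<-\frac1{100}$, we obtain $\sum_jU_j/s_j\le ke^{-d/100}$.

Lemma 6 gives $\alpha\ge e^{d/100}/6$. This is $\Omega(n^{1/461})$, because $n\le2\cdot100^d$ and $100\ln100<461$. ∎

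## 6. What remains open

Theorem 3 is an existence result. We do not give an efficient algorithm for it when the prior or the polytope is described succinctly. With only a value oracle for $f$, the algorithm of Proposition 8 still has an additive error. Finally, our rank lower bounds use polymatroids, and we do not know whether the term $\log r$ is necessary for matroids.
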